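\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{nb}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\n}[1]{\Vert #1\Vert}
\newcommand{\vol}{\operatorname{vol}}

\title[$\lambda_1$ and slim simplices in Hilbert geometry]
{Bottom of the spectrum and slim simplices in Hilbert geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the bottom of the spectrum of an $n$-dimensional Hilbert geometry is comparable to $\delta^{-2}$, where $\delta$ is the slimness constant of its $n$-simplices. It vanishes exactly when a simplex lies in the closure of the projective orbit of the domain. This proves a conjecture of Vernicos.
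\end{abstract}

\maketitle

\section*{Introduction}

This article determines the bottom of the spectrum $\lambda_1(\cC)$ of every Hilbert geometry $\cC$, up to factors depending only on the dimension. In particular, it decides when this number is zero.

In the plane, B.~Colbois and C.~Vernicos \cite{CV06}, building on work of Y.~Benoist \cite{Ben03}, proved that $\lambda_1(\cC)>0$ if and only if $\cC$ is Gromov hyperbolic. Their proof relies in part on compactness and gives no rate. They later showed that hyperbolicity implies $\lambda_1(\cC)>0$ in every dimension, and that the converse fails in dimension three \cite{CV07}. Vernicos \cite{Ver09} then proved that $\lambda_1(\cC)=0$ is equivalent to the amenability of $\cC$, and that it holds whenever a polytope is a limit of projective images of $\cC$. He conjectured that there is no other case. To our knowledge, this was open in all dimensions $n\geq3$.

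We first fix the definitions. A \emph{convex domain} is a non-empty bounded open convex set $\cC\subset\R^n$, with $n\geq2$. Let $x,y\in\cC$ be distinct, and let $a,b\in\partial\cC$ be such that $a,x,y,b$ are aligned in this order. The Hilbert distance and its Finsler norm are
$$
d_\cC(x,y)=\frac12\ln\frac{|y-a|\,|x-b|}{|x-a|\,|y-b|},
\qquad
\n{v}_x=\frac12\Bigl(\frac1{t^+}+\frac1{t^-}\Bigr),
$$
where $t^\pm>0$ and $x\pm t^\pm v\in\partial\cC$. The Hilbert (or Busemann) measure $\mu_\cC$ has density $\omega_n/\vol\{v:\n v_x<1\}$, where $\omega_n$ is the volume of the Euclidean unit ball. The same construction on a hypersurface gives a measure $\nu_\cC$. Writing $\n\cdot^*$ for the dual norm, the bottom of the spectrum and the Cheeger constant are
$$
\lambda_1(\cC)=\inf_f\frac{\int(\n{df}^*)^2\,d\mu_\cC}{\int f^2\,d\mu_\cC},
\qquad
I_\infty(\cC)=\inf_U\frac{\nu_\cC(\partial U)}{\mu_\cC(U)}.
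$$
Here $f\neq0$ is Lipschitz with compact support in $\cC$, and $U\neq\emptyset$ is open and relatively compact in $\cC$, with smooth boundary.

We compare these numbers with two invariants. The first is metric. Let $2\leq k\leq n$. A \emph{$k$-simplex of $\cC$} is the convex hull of points $p_0,\dots,p_k\in\cC$, and its facets are obtained by omitting one of the points. Let $\delta_k(\cC)\in[0,\infty]$ be the infimum of the $\delta$ such that, in every $k$-simplex, each facet lies in the $\delta$-neighbourhood of the union of the others. Thus $\delta_2(\cC)$ is the Gromov hyperbolicity constant of $\cC$, measured on straight triangles. Slim simplices appear in the higher rank hyperbolicity of Kleiner and Lang \cite{KL20}. Islam and Rago \cite{IR26} studied them in quasi-homogeneous convex domains, in the form used here.

The second invariant is projective. Let $G_n=\mathrm{PGL}(\R^{n+1})$, let $S$ be an open $n$-simplex with barycentre $0$, and put
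$$
\varepsilon(\cC)=\inf\{\varepsilon>0:\ S\subset g\cC\subset(1+\varepsilon)S\text{ for some }g\in G_n\}.
$$
This number is zero exactly when $S$ belongs to the closure $\overline{G_n\cC}$ of the orbit of $\cC$, taken among properly convex open sets for the Hausdorff topology.

Throughout, $A\lesssim B$ means $A\leq cB$ for a constant $c$ depending only on $n$, and $A\asymp B$ means $A\lesssim B\lesssim A$. We agree that $1/\infty=0$ and $1/0=\infty$. The main theorem is the following.

\begin{theo}\label{main}
Every convex domain $\cC\subset\R^n$ satisfies
$$
\lambda_1(\cC)\asymp\frac1{\delta_n(\cC)^2},\qquad
I_\infty(\cC)\asymp\frac1{\delta_n(\cC)},\qquad
\delta_n(\cC)\asymp\ln\Bigl(e+\frac1{\varepsilon(\cC)}\Bigr).
$$
\end{theo}

For $n=2$, this sharpens the theorem of \cite{CV06} to the two-sided estimate $\lambda_1\asymp\delta_2^{-2}$. For general $n$, it contains the conjecture of Vernicos.

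\begin{cor}\label{conj}
For a convex domain $\cC\subset\R^n$, the following are equivalent:
\begin{enumerate}
\item $\lambda_1(\cC)=0$, that is, $\cC$ is amenable;
\item $\delta_n(\cC)=\infty$;
\item $\overline{G_n\cC}$ contains a simplex;
\item $\overline{G_n\cC}$ contains a polytope.
\end{enumerate}
\end{cor}

The intermediate constants $\delta_k$ also have an analytic meaning. For a $k$-form $\alpha$ on $\cC$, let $\n\alpha_\infty$ be the supremum of $|\alpha_x(v_1,\dots,v_k)|$ over $x\in\cC$ and $\n{v_i}_x\leq1$. Let $\Lambda_k(\cC)\in[0,\infty]$ be the infimum of the $\Lambda$ such that every smooth bounded closed $k$-form $\alpha$ has a smooth primitive $\beta$ with $\n\beta_\infty\leq\Lambda\n\alpha_\infty$. Its finiteness is the dual form of a linear filling inequality for $(k-1)$-cycles.

\begin{theo}\label{degree}
For every convex domain $\cC\subset\R^n$ and $2\leq k\leq n$,
$$
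\Lambda_k(\cC)\asymp\delta_k(\cC)
\qquad\text{and}\qquad
\inf_H\lambda_1(\cC\cap H)\asymp\frac1{\delta_k(\cC)^2},
$$
where $H$ ranges over the $k$-dimensional affine subspaces that meet $\cC$.
\end{theo}

The case $k=2$ of the second estimate is a quantitative form of the theorem on plane sections in \cite{CV06}.

The proof is arranged as follows. In Section~\ref{upper}, we show that $\cC$ contains a $k$-dimensional ball of radius comparable to $\delta_k$ on which the metric is Euclidean up to a bounded factor. This gives the upper bounds on $\lambda_1$ and $I_\infty$.

The lower bounds occupy Section~\ref{lower}. The key estimate says that a $k$-simplex of diameter $s$ has volume $\lesssim\delta_ks^{k-1}$. Its proof starts from a special case of Faifman's duality for the Funk volume \cite{Fai24}. Tamburelli \cite{Tam26} recently used this duality, also in logarithmic coordinates, to bound the volume of simplices in irreducible divisible domains. We then show that, up to a controlled exact form, a closed form is determined by its integrals on simplices of size $s$. For $s$ a large multiple of $\delta_k$, this halves its norm, and we iterate.

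This last step is a version, for differential forms, of the absorption argument of Peteranderl \cite{Pet26}. Starting from Wenger's sub-Euclidean inequality \cite{Wen11}, he proved linear filling inequalities at and above the asymptotic rank in $\mathrm{CAT}(0)$ spaces of finite asymptotic Nagata dimension. Hilbert geometries are not $\mathrm{CAT}(0)$ in general, and we do not use his theorem. The two tools that we need hold in every Hilbert geometry. They are established in Sections~\ref{partition} and~\ref{homotopy}, which a reader may postpone.

\section{A positive bottom of the spectrum implies slim simplices}\label{upper}

\begin{theo}\label{thupper}
For every convex domain $\cC\subset\R^n$ and $2\leq k\leq n$,
$$
\lambda_1(\cC)\lesssim\delta_n(\cC)^{-2},\qquad
I_\infty(\cC)\lesssim\delta_n(\cC)^{-1},\qquad
\Lambda_k(\cC)\gtrsim\delta_k(\cC).
$$
\end{theo}

\noindent\textbf{Notation.}
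We identify $x\in\R^n$ with $(1,x)\in\R^{n+1}$, and a tangent vector $v$ with $(0,v)$. Let $K$ be the open cone over $\cC$, and let $[p]\in\cC$ be the point represented by $p\in K$. Let $K^*$ be the set of linear forms that are positive on $K$. For $x\in\cC$, the slice $K^*_x=\{\ell\in K^*:\ell(x)=1\}$ is an $n$-dimensional convex body. Using supporting hyperplanes at the ends of a chord, one gets the usual formulas
\begin{gather}
e^{2d_\cC([p],[q])}=\max_{\ell\in K^*}\frac{\ell(p)}{\ell(q)}\cdot\max_{\ell\in K^*}\frac{\ell(q)}{\ell(p)},\label{dist}\\
2\,\Bigl\Vert\frac{d}{du}[p(u)]\Bigr\Vert=\max_{\ell\in K^*}\frac{\ell(p')}{\ell(p)}-\min_{\ell\in K^*}\frac{\ell(p')}{\ell(p)},\label{norm}
\end{gather}
for $p,q\in K$ and for any smooth curve $p(u)$ in $K$. One element of $K^*$ is equal to $1$ on $\cC$. Hence, for $x,y\in\cC$ and $\ell\in K^*$,
\begin{equation}\label{harnack}
\ell(y)\leq e^{2d_\cC(x,y)}\ell(x),\qquad |\ell(v)|\leq2\,\ell(x)\n v_x .
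\end{equation}

We also use John's theorem: a convex body of $\R^m$ contains an ellipsoid whose dilate by $m$ about its centre contains the body. After an affine change of coordinates, $B(0,1)\subset\cC\subset B(0,n)$, and then
\begin{equation}\label{john}
\n v_x\geq|v|/n\ \text{ on }\cC,\qquad \n v_x\leq2|v|\ \text{ for }|x|\leq1/2.
\end{equation}

\begin{defi}
Let $r\geq0$. An \emph{$r$-frame of order $k$} consists of $p_0,\dots,p_k\in K$ and $\ell_0,\dots,\ell_k\in K^*$ such that
$$
\ell_i(p_i)=1,\qquad \ell_i(p_j)\leq e^{-r}\quad(j\neq i).
$$
A $0$-frame always exists. We denote by $r_k$ the supremum of the $r$ for which there is an $r$-frame of order $k$.
\end{defi}

The next two lemmas show that $r_k$ governs both invariants of the introduction.

\begin{lemma}\label{slim}
We have $\frac12r_k-\ln k\leq\delta_k(\cC)\leq r_k+\ln2$ and $\delta_k(\cC)\gtrsim1$. Consequently $\delta_k(\cC)\asymp1+r_k$.
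\end{lemma}

\begin{proof}
Take an $r$-frame and put $w=p_1+\dots+p_k$. Let $i\geq1$. A point of the facet opposite $[p_i]$ is represented by $q=\sum_{j\neq i}a_jp_j$, with $a_j\geq0$ and $\sum a_j=1$. We have $\ell_i(w)/\ell_i(q)\geq e^r$. Some $a_m$ is at least $1/k$, and then $\ell_m(q)/\ell_m(w)\geq k^{-2}$. By \eqref{dist}, $d_\cC([w],[q])\geq r/2-\ln k$. This is the first inequality.

For the second, suppose that a point $[w]$ of the facet opposite $[p_0]$ is at distance at least $D>\ln2$ from all other facets of a $k$-simplex. We may rescale the $p_i$ so that $w=p_1+\dots+p_k$ and $\max_\ell\ell(p_0)/\ell(w)=1$. Choose $m_0\in K^*$ with $m_0(p_0)=m_0(w)=1$. Then $m_0(p_j)\leq1$ for all $j$.

For $i\geq1$, the vector $q_i=p_0+w-p_i$ represents a point of the facet opposite $[p_i]$, and $\ell(q_i)\leq2\ell(w)$ for all $\ell\in K^*$. By \eqref{dist}, there is $m_i\in K^*$ with $m_i(w)=1$ and $m_i(q_i)\leq2e^{-2D}$. Therefore
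$$
m_i(p_j)\leq2e^{-2D}\quad(j\neq i),\qquad m_i(p_i)\geq1-2e^{-2D}\geq\tfrac12.
$$
The vectors $\frac12e^Dp_0,p_1,\dots,p_k$, with the forms $2e^{-D}m_0$ and $m_i/m_i(p_i)$ for $i\geq1$, make a $(D-\ln2)$-frame.

Finally, \eqref{john} gives $d_\cC(x,y)\geq|x-y|/n$. A regular $k$-simplex inscribed in $B(0,1/2)$ then shows that $\delta_k(\cC)\gtrsim1$.
\end{proof}

\begin{lemma}\label{eps}
We have $\ln(e+1/\varepsilon(\cC))\asymp1+r_n$.
\end{lemma}

\begin{proof}
Put $N=n+1$. In barycentric coordinates, the cone over $S$ is the positive orthant. The cone over $(1+\varepsilon)S$ is defined by the inequalities $x_i+\frac\varepsilon N\sum_jx_j>0$.

Suppose that $K$ lies between these two cones, with $\varepsilon<1$. Take the $N$ forms just written and the basis vectors, moved slightly into $K$. After normalization they make a $\ln(1/\varepsilon)$-frame. Hence $1/\varepsilon(\cC)\leq e^{r_n}$.

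Conversely, take an $r$-frame of order $n$ with $\eta=e^{-r}\leq1/(2N)$. The matrix $(\ell_i(p_j))$ is diagonally dominant, so the $p_j$ form a basis. Its positive orthant lies in $K$. Let $x=\sum x_jp_j\in K$ and $x^+=\sum_j\max(x_j,0)$. From $\ell_i(x)>0$ we get $x_i>-\eta x^+$. Thus $\sum_jx_j\geq(1-N\eta)x^+\geq x^+/2$, and $x_i>-2\eta\sum_jx_j$. This proves $\varepsilon(\cC)\leq2Ne^{-r}$, and the lemma follows.
\end{proof}

A frame provides an almost flat ball, together with an approximate retraction onto it.

\begin{lemma}\label{flat}
Suppose that $\cC$ has an $r$-frame of order $k$. There are a closed Euclidean ball $B_R\subset\R^k$ of radius $R\gtrsim1+r$, and smooth maps $\sigma\colon B_R\to\cC$ and $\pi\colon\cC\to\R^k$, such that
$$
\n{d\sigma(w)}\lesssim|w|,\qquad|d\pi(v)|\lesssim\n v,\qquad\n{d(\pi\circ\sigma)-\mathrm{Id}}\leq\tfrac12.
$$
\end{lemma}

\begin{proof}
Suppose first that $k(k+1)e^{-r/2}\leq1/2$. Let $R=r/4$ and $u_0=0$, and set
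$$
\sigma(u_1,\dots,u_k)=\Bigl[\sum_{j=0}^ke^{u_j}p_j\Bigr],\qquad
\pi_i(x)=\ln\frac{\ell_i(x)}{\ell_0(x)}\quad(1\leq i\leq k).
$$
By \eqref{norm}, $\n{\partial_j\sigma}\leq1/2$ and $|d\pi_i(v)|\leq2\n v$. Moreover
$$
\partial_j(\pi_i\circ\sigma)=w_{ij}-w_{0j},\qquad\text{where}\quad
w_{ij}=\frac{e^{u_j}\ell_i(p_j)}{\sum_me^{u_m}\ell_i(p_m)}.
$$
On $B_R$ we have $0\leq w_{ij}\leq e^{-r/2}$ for $j\neq i$, and $\sum_jw_{ij}=1$. So each entry of $d(\pi\circ\sigma)-\mathrm{Id}$ has modulus at most $(k+1)e^{-r/2}$, which suffices.

In the remaining case $r\lesssim1$. In the coordinates of \eqref{john}, take $R=1/2$, the inclusion of $B_R\subset\R^k\subset\R^n$ for $\sigma$, and the orthogonal projection for $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thupper}]
Apply Lemma~\ref{flat} with $k=n$. The map $\pi\circ\sigma$ is injective and $|d(\pi\circ\sigma)w|\geq|w|/2$. Hence $\sigma$ is an embedding with $\n{d\sigma(w)}\asymp|w|$. It therefore distorts volumes, areas and dual norms by bounded factors. The function equal to $R-|u|$ at $\sigma(u)$, and to $0$ outside $\sigma(B_R)$, gives $\lambda_1(\cC)\lesssim R^{-2}$. The interior of $\sigma(B_R)$ gives $I_\infty(\cC)\lesssim R^{-1}$.

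For any $k$, the form $\alpha=d\pi_1\wedge\dots\wedge d\pi_k$ is closed and $\n\alpha_\infty\lesssim1$. If $\alpha=d\beta$, Stokes' formula gives
$$
2^{-k}\vol(B_R)\leq\int_{B_R}\sigma^*\alpha=\int_{\partial B_R}\sigma^*\beta\lesssim R^{k-1}\n\beta_\infty.
$$
Thus $\Lambda_k(\cC)\gtrsim R$. We conclude by letting $r$ tend to $r_k$ and using Lemma~\ref{slim}.
\end{proof}

\section{From slim simplices to a positive bottom of the spectrum}\label{lower}

We now prove the reverse inequalities.

\begin{theo}\label{thlower}
For every convex domain $\cC\subset\R^n$ and $2\leq k\leq n$,
$$
\Lambda_k(\cC)\lesssim\delta_k(\cC),\qquad
I_\infty(\cC)\gtrsim\delta_n(\cC)^{-1},\qquad
\lambda_1(\cC)\gtrsim\delta_n(\cC)^{-2}.
$$
\end{theo}

\subsection{Volume of simplices}
Let $\Delta_k=\{t\in\R^k:t_i\geq0,\ \sum t_i\leq1\}$. We write $[p_0,\dots,p_k]$ for the oriented simplex parametrized on $\Delta_k$ by $y(t)=p_0+\sum t_i(p_i-p_0)$. We shall use the following elementary fact several times:
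\begin{equation}\label{jac}
z\longmapsto\frac{z}{1+\langle a,z\rangle}\quad\text{has Jacobian}\quad(1+\langle a,z\rangle)^{-m-1}.
\end{equation}
Here $a\in\R^m$, and the map is considered on the half-space of $\R^m$ where the denominator is positive. It is injective there.

\begin{prop}\label{volume}
Let $p_0,\dots,p_k\in\cC$ be at mutual distances at most $D$. Every smooth bounded $k$-form $\alpha$ satisfies
$$
\Bigl|\int_{[p_0,\dots,p_k]}\alpha\Bigr|\lesssim\delta_k(\cC)\,D^{k-1}\n\alpha_\infty.
$$
\end{prop}

\begin{proof}
We may assume that $\n\alpha_\infty=1$, that $r_k<\infty$, and that the points are affinely independent.

\smallskip
\noindent\textbf{First step: passing to the dual.}
Write $y^*\alpha=a(t)\,dt_1\wedge\dots\wedge dt_k$, and consider the convex body
$$
W_t=\bigl\{(\ell(p_i)-\ell(p_0))_{1\leq i\leq k}:\ \ell\in K^*_{y(t)}\bigr\}\subset\R^k.
$$
By \eqref{norm}, $2\n{dy(w)}$ is the oscillation of $\langle w,\cdot\rangle$ on $W_t$. Let the John ellipsoid of $W_t$ be a translate of the image of the unit ball by a matrix $E$. Then $\n{dy(w)}\leq k|E^{\mathsf T}w|$. Evaluating $y^*\alpha$ on the columns of $(E^{\mathsf T})^{-1}$ gives
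$$
|a(t)|\leq k^k|\det E|\lesssim\vol(W_t).
$$

Put $\Xi=\{(\ell(p_i)/\ell(p_0))_{1\leq i\leq k}:\ell\in K^*\}$ and $L(t,\xi)=1+\sum t_i(\xi_i-1)$. The set $W_t$ is the image of $\Xi$ under $\xi\mapsto(\xi_i-1)_i/L(t,\xi)$. By \eqref{jac}, its volume is $\int_\Xi L^{-k-1}d\xi$. For fixed $\xi$, the map $t\mapsto(t_i\xi_i)_i/L(t,\xi)$ is a bijection of $\Delta_k$, with Jacobian $\xi_1\cdots\xi_kL^{-k-1}$. Fubini's theorem now gives
\begin{equation}\label{dual}
\int_{\Delta_k}\vol(W_t)\,dt=\frac1{k!}\int_\Xi\frac{d\xi}{\xi_1\cdots\xi_k}=\frac{\vol(A)}{k!},
\end{equation}
where $A$ is the compact set
$$
A=\bigl\{(\ln\ell(p_0),\dots,\ln\ell(p_k)):\ell\in K^*\bigr\}\subset\R^{k+1}/\R(1,\dots,1).
$$
The volume on the quotient is computed in the coordinates $(u_i-u_m)_{i\neq m}$. It does not depend on $m$, since the changes of coordinates are unimodular. By \eqref{dist}, each of these coordinates ranges on $A$ in an interval of length at most $2D$.

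\smallskip
\noindent\textbf{Second step: the set $A$ is thin.}
Let $r=r_k+1$, and let $e_0,\dots,e_k$ be the canonical basis of $\R^{k+1}$. Define the Borel sets
$$
A_j=\{u\in A:\ u+\tau e_j\notin A\text{ for all }\tau\geq r\},\qquad0\leq j\leq k.
$$
They cover $A$. Indeed, suppose that a point of $A$, represented by $u\in\R^{k+1}$, belongs to none of them. For each $j$ there are then $\tau_j\geq r$ and $\ell_j\in K^*$ with
$$
\ell_j(p_j)=e^{u_j+\tau_j},\qquad\ell_j(p_i)=e^{u_i}\quad(i\neq j).
$$
The vectors $e^{-u_i}p_i$ and the forms $e^{-\tau_j}\ell_j$ make an $r$-frame, which contradicts $r>r_k$.

Choose $m\neq j$. In the coordinates $(u_i-u_m)_{i\neq m}$, the vector $e_j$ is a coordinate vector. Every line in this direction meets $A_j$ in a set of diameter at most $r$. Hence $\vol(A_j)\leq r(2D)^{k-1}$, and
$$
\vol(A)\leq(k+1)(r_k+1)(2D)^{k-1}.
$$
Together with \eqref{dual} and Lemma~\ref{slim}, this proves the proposition.
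\end{proof}

\subsection{Bounded primitives}
The following statement is proved in Section~\ref{homotopy}. Let $Z^k$ be the space of smooth bounded closed $k$-forms on $\cC$.

\begin{prop}\label{homot}
There is a constant $c_0=c_0(n)$ with the following property. For every $s\geq1$, there are linear maps $T\colon Z^k\to Z^k$ and $P$, from $Z^k$ to the smooth $(k-1)$-forms, such that $\alpha=T\alpha+dP\alpha$ and:
\begin{enumerate}
\item $\n{P\alpha}_\infty\lesssim s\n\alpha_\infty$;
\item $\n{T\alpha}_\infty\lesssim s^{-k}\sup\bigl|\int_{[p_0,\dots,p_k]}\alpha\bigr|$, the supremum being taken over points at mutual distances at most $c_0s$;
\item $T$ is continuous from the norm $\n\cdot_\infty$ to the topology of $C^\infty$ convergence on compact sets.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of the first inequality of Theorem \ref{thlower}]
Assume $\delta_k=\delta_k(\cC)<\infty$. By (2) and Proposition~\ref{volume},
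$$
\n{T\alpha}_\infty\lesssim\frac{\delta_k}{s}\,\n\alpha_\infty.
$$
Since $\delta_k\gtrsim1$, we can choose $s\geq1$ with $s\asymp\delta_k$ such that $T$ has norm at most $1/2$. For $\alpha\in Z^k$, the series $\tilde\alpha=\sum_{m\geq0}T^m\alpha$ converges for $\n\cdot_\infty$. By (3), it also converges smoothly on compact sets. Thus $\tilde\alpha\in Z^k$, $\n{\tilde\alpha}_\infty\leq2\n\alpha_\infty$, and
$$
\alpha=\tilde\alpha-T\tilde\alpha=dP\tilde\alpha.
$$
By (1), $\n{P\tilde\alpha}_\infty\lesssim\delta_k\n\alpha_\infty$.
\end{proof}

\subsection{Cheeger constant and bottom of the spectrum}
In a normed space of dimension $m$, choose unit vectors $v_1,\dots,v_m$ with maximal determinant. The unit ball contains the convex hull of the $\pm v_i$ and is contained in $\{\sum x_iv_i:|x_i|\leq1\}$. So the density of an $m$-form of norm one is comparable to the Busemann density, with constants depending only on $m$. We use this for $m=n$ and $m=n-1$.

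\begin{proof}[End of the proof of Theorem \ref{thlower}]
Assume $\delta_n=\delta_n(\cC)<\infty$. The density of $\mu_\cC$ is continuous and positive. Choose a smooth positive $n$-form $\alpha$ whose density differs from it by a factor of at most $2$. Then $\alpha$ is closed and $\n\alpha_\infty\lesssim1$. Hence $\alpha=d\beta$ with $\n\beta_\infty\lesssim\delta_n$. For $U$ as in the definition of $I_\infty$,
$$
\mu_\cC(U)\leq2\int_U\alpha=2\int_{\partial U}\beta\lesssim\delta_n\,\nu_\cC(\partial U).
$$
Similarly, for a Lipschitz function $g\geq0$ with compact support,
\begin{equation}\label{sobolev}
\int g\,d\mu_\cC\leq2\int g\,\alpha=-2\int dg\wedge\beta\lesssim\delta_n\int\n{dg}^*\,d\mu_\cC.
\end{equation}
Taking $g=f^2$ and applying the Cauchy--Schwarz inequality, we get $\int f^2d\mu_\cC\lesssim\delta_n^2\int(\n{df}^*)^2d\mu_\cC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, Corollary \ref{conj} and Theorem \ref{degree}]
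Theorem~\ref{main} and the estimate on $\Lambda_k$ follow from Theorems~\ref{thupper} and~\ref{thlower} and Lemmas~\ref{slim} and~\ref{eps}.

Theorem~\ref{main} gives the equivalence of (1), (2) and (3) in Corollary~\ref{conj}. Clearly (3) implies (4), and the implication from (4) to (1) is proved in \cite{Ver09}.

Finally, the Hilbert distance of $\cC\cap H$ is the restriction of $d_\cC$, and every $k$-simplex lies in some $H$. Hence $\delta_k(\cC)=\sup_H\delta_k(\cC\cap H)$. It remains to apply Theorem~\ref{main} in dimension $k$.
\end{proof}

We note two further consequences. The first is a quantitative form of the theorem of \cite{CV07}.

\begin{cor}
Every convex domain satisfies $\lambda_1(\cC)\gtrsim\delta_2(\cC)^{-2}$. Moreover, if $V(R)$ is the measure of the ball of radius $R$ about a point $o\in\cC$, then
$$
\liminf_{R\to\infty}\frac{\ln V(R)}R\gtrsim\frac1{\delta_n(\cC)}.
$$
In particular, if the volume entropy of $\cC$ is zero, then $\overline{G_n\cC}$ contains a simplex.
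\end{cor}

\begin{proof}
A frame of order $n$ contains a frame of order $2$, so $\delta_n\lesssim\delta_2$ by Lemma~\ref{slim}. Next, apply \eqref{sobolev} to $g=\min\{1,\max\{R+1-d_\cC(o,\cdot),0\}\}$. This gives $V(R)\lesssim\delta_n\,(V(R+1)-V(R))$. We iterate this inequality and use $\delta_n\gtrsim1$.
\end{proof}

\begin{nb}
The constant $\delta_n$ takes arbitrarily large finite values. Indeed, domains with smooth boundary of positive curvature are Gromov hyperbolic \cite{KN02}, and they approximate $S$ as closely as we wish. So the exponents in Theorem~\ref{main} cannot be changed. We have not tried to optimize the dependence of the constants on $n$.
\end{nb}

\section{Partitions of unity at large scale}\label{partition}

\begin{theo}\label{pou}
Let $\cC\subset\R^n$ be a convex domain and let $s\geq1$. There are a smooth locally finite partition of unity $(\chi_a)$ on $\cC$, with $\chi_a\geq0$, and points $p_a\in\cC$, such that
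$$
d_\cC(x,p_a)\lesssim s\ \text{ whenever }\chi_a(x)>0,
\qquad
\sum_a|d\chi_a(v)|\lesssim\frac{\n v_x}{s}
$$
for all $x\in\cC$ and $v\in T_x\cC$.
\end{theo}

We map $\cC$ into the group $\mathcal T$ of upper triangular matrices of size $n+1$ with positive diagonal, and we average over an almost invariant function on $\mathcal T$. The existence of such functions on solvable Lie groups is known, see Tessera \cite{Tes11}. It is closely related to the finiteness of the Nagata dimension of symmetric spaces \cite{LS05}. We give a direct construction. Matrices are given the Euclidean operator norm.

\subsection{A map to the triangular group}

\begin{lemma}\label{embed}
There is a smooth map $b\colon\cC\to\mathcal T$ such that
$$
\n{db_x(v)\,b(x)^{-1}}\lesssim\n v_x,\qquad
e^{2d_\cC(x,y)}\lesssim\n{b(x)b(y)^{-1}}\,\n{b(y)b(x)^{-1}}.
$$
\end{lemma}

\begin{proof}
Assume $0\in\cC$. Each slice $K^*_x$ is parametrized by the restriction of $\ell$ to the tangent space $\R^n$, and this gives it a Lebesgue measure $d\ell$. Define a positive definite quadratic form on $\R^{n+1}$ by
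$$
Q_x(w)=\int_{K^*_x}\ell(w)^2\,d\ell=\int_{K^*_0}\frac{\ell(w)^2}{\ell(x)^{n+3}}\,d\ell.
$$
The second equality is \eqref{jac} for the map $\ell\mapsto\ell/\ell(x)$. It shows that $Q_x$ is smooth in $x$. By \eqref{harnack}, the derivative of $Q_x(w)$ with respect to $x$, in the direction $v$, has modulus at most $2(n+3)\n v_xQ_x(w)$.

The Cholesky decomposition gives a smooth map $b\colon\cC\to\mathcal T$ with $Q_x(w)=|b(x)w|^2$. Put $X=db_x(v)b(x)^{-1}$. The derivative above equals $2\langle Xb(x)w,b(x)w\rangle$, so $\n{X+X^{\mathsf T}}\leq2(n+3)\n v_x$. Since $X$ is upper triangular, the first inequality follows.

Let $y\in\cC$. The positive affine function $\ell\mapsto\ell(y)$ on $K^*_x$ is at least half its maximum on the copy of $K^*_x$ shrunk by $1/2$ towards a maximum point. As $Q_x(x)=\vol(K_x^*)$, we obtain
$$
\max_{\ell\in K^*}\Bigl(\frac{\ell(y)}{\ell(x)}\Bigr)^2\leq2^{n+2}\,\frac{Q_x(y)}{Q_x(x)}.
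$$
Multiply this by the same inequality with $x$ and $y$ exchanged. By \eqref{dist},
$$
e^{4d_\cC(x,y)}\leq4^{n+2}\,\frac{Q_x(y)}{Q_y(y)}\,\frac{Q_y(x)}{Q_x(x)}
\leq4^{n+2}\n{b(x)b(y)^{-1}}^2\,\n{b(y)b(x)^{-1}}^2.\qedhere
$$
\end{proof}

\subsection{An almost invariant function}
Write $g\in\mathcal T$ as $g=z\operatorname{diag}(e^{h_0},\dots,e^{h_n})$, with $z$ unipotent. The measure $dg=\prod_{i<j}dz_{ij}\prod_idh_i$ is right invariant. For an upper triangular matrix $X$, put $(X\psi)(g)=\frac d{dt}\big|_{t=0}\psi(ge^{tX})$.

\begin{lemma}\label{folner}
For $s\geq1$, there is a smooth compactly supported function $\psi\geq0$ on $\mathcal T$ with $\int\psi\,dg=1$, such that
$$
\int|X\psi|\,dg\lesssim\frac{\n X}s,\qquad
\n{g^{\pm1}}\lesssim e^{(3n+1)s}\ \text{ on the support of }\psi.
$$
\end{lemma}

\begin{proof}
Fix a smooth probability density $\varphi$ supported in $[-1,1]$. Put $M=e^{3s}$ and
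$$
\psi(g)=\prod_i\frac1s\,\varphi\Bigl(\frac{h_i}s\Bigr)\prod_{i<j}\frac1{M^{j-i}}\,\varphi\Bigl(\frac{z_{ij}}{M^{j-i}}\Bigr).
$$
On the support, $z$ is conjugate by $\operatorname{diag}(1,M,\dots,M^n)$ to a unipotent triangular matrix with entries in $[-1,1]$. Thus $\n{z^{\pm1}}\lesssim M^n$, which gives the second assertion.

It suffices to check the first one on the elementary matrices $E_{ij}$. We have $E_{ii}\psi=\partial\psi/\partial h_i$, whose $L^1$ norm is $\n{\varphi'}_{L^1}/s$. For $i<j$,
$$
E_{ij}\psi=e^{h_i-h_j}\sum_{m\leq i}z_{mi}\,\frac{\partial\psi}{\partial z_{mj}}.
$$
On the support, $e^{h_i-h_j}\leq e^{2s}$ and $|z_{mi}|\leq M^{i-m}$. The $L^1$ norm of $\partial\psi/\partial z_{mj}$ is $M^{m-j}\n{\varphi'}_{L^1}$. Hence $\int|E_{ij}\psi|\,dg\lesssim e^{2s}M^{i-j}\leq e^{-s}\leq1/s$.
\end{proof}

\subsection{Proof of Theorem \ref{pou}}
Choose a locally finite partition of $\mathcal T$ into Borel sets $Y_a$, so small that $\n{g'g^{-1}}\leq2$ for all $g,g'\in Y_a$. Set
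$$
\chi_a(x)=\int_{Y_a}\psi\bigl(g\,b(x)^{-1}\bigr)\,dg.
$$
These functions are smooth and non-negative, and their family is locally finite. By right invariance, their sum is $1$. With $X=db_x(v)b(x)^{-1}$, the derivative of $b^{-1}$ in the direction $v$ is $-b(x)^{-1}X$. Therefore
$$
\sum_a|d\chi_a(v)|\leq\int_{\mathcal T}\bigl|(X\psi)(g\,b(x)^{-1})\bigr|\,dg\lesssim\frac{\n v_x}s.
$$

Discard the functions that vanish identically, and choose $p_a$ with $\chi_a(p_a)>0$. Suppose that $\chi_a(x)>0$. There are $g,g'\in Y_a$ such that $f=gb(x)^{-1}$ and $f'=g'b(p_a)^{-1}$ lie in the support of $\psi$. The matrix $b(x)b(p_a)^{-1}=f^{-1}gg'^{-1}f'$ and its inverse then have norm $\lesssim e^{2(3n+1)s}$. Lemma~\ref{embed} gives $d_\cC(x,p_a)\lesssim s$. \qed

\section{A homotopy formula with bounds}\label{homotopy}

We now prove Proposition~\ref{homot}. The algebra is that of Weil's proof of de Rham's theorem (see \cite{BT82}), with primitives obtained by coning along straight lines. What has to be added is the estimate of these cones in the Hilbert metric.

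Fix $\alpha\in Z^k$. For $0\leq j\leq k$ and $p_1,\dots,p_j\in\cC$, let
$$
F(t,x)=t_0x+\sum_{i=1}^jt_ip_i,\qquad t\in\Delta_j,\quad t_0=1-\sum_{i=1}^jt_i.
$$
Integration of $F^*\alpha$ over $\Delta_j$ defines a smooth $(k-j)$-form on $\cC$:
\begin{multline*}
J(p_1,\dots,p_j)_x(v_1,\dots,v_{k-j})\\
=\int_{\Delta_j}\alpha_{F(t,x)}\bigl(\partial_{t_1}F,\dots,\partial_{t_j}F,\,t_0v_1,\dots,t_0v_{k-j}\bigr)\,dt.
\end{multline*}
For $j=0$ this is $\alpha$. For $j=k$ it is the function $x\mapsto\int_{[x,p_1,\dots,p_k]}\alpha$.

\begin{lemma}\label{cone}
Let $1\leq j\leq k$. Then
\begin{equation}\label{dJ}
dJ(p_1,\dots,p_j)=(-1)^{j+1}\sum_{i=1}^j(-1)^iJ(p_1,\dots,\widehat{p_i},\dots,p_j).
\end{equation}
Moreover, if $x,p_1,\dots,p_j$ are at mutual distances at most $D$, the norm of $J(p_1,\dots,p_j)$ at $x$ is at most $(j+1)(D+\frac12)^j\n\alpha_\infty$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a smooth $(k-j+1)$-chain in $\cC$. The closed form $F^*\alpha$ has integral zero on
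$$
\partial(\Delta_j\times\gamma)=\partial\Delta_j\times\gamma+(-1)^j\Delta_j\times\partial\gamma.
$$
The face $t_0=0$ of $\Delta_j$ contributes nothing, because $F$ does not depend on $x$ there and $\gamma$ has positive dimension. For $i\geq1$, the face $t_i=0$ contributes $(-1)^i\int_\gamma J(p_1,\dots,\widehat{p_i},\dots,p_j)$. This proves \eqref{dJ}.

For the estimate, write $y=F(t,x)$ and $p_0=x$. Every $\ell\in K^*$ satisfies $\ell(y)\geq t_0\ell(x)$. So $\ell(t_0v)/\ell(y)$ lies between $0$ and $\ell(v)/\ell(x)$. For a tangent vector $v$, the maximum in \eqref{norm} is non-negative and the minimum is non-positive. It follows that $\n{t_0v}_y\leq\n v_x$.

Cut $\Delta_j$ into $j+1$ regions, according to which of $t_0,\dots,t_j$ is largest. Where it is $t_m$, use the coordinates $u_i=\ln(t_i/t_m)\in(-\infty,0]$, for $i\neq m$. Then $y=[p_m+\sum_{i\neq m}e^{u_i}p_i]$. By \eqref{norm} and \eqref{harnack},
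$$
\n{\partial y/\partial u_i}_y\leq\tfrac12\min\{1,e^{u_i+2D}\}.
$$
The integral of the right-hand side over $(-\infty,0]$ is $D+\frac12$. Hence, for unit vectors $v_i$, each region contributes at most $(D+\frac12)^j\n\alpha_\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{homot}]
Take $(\chi_a,p_a)$ from Theorem~\ref{pou}. Put $\theta_0=\alpha$ and, for $1\leq j\leq k$,
\begin{align*}
\beta_j&=\sum_{a_1,\dots,a_j}\chi_{a_1}\,d\chi_{a_2}\wedge\dots\wedge d\chi_{a_j}\wedge J(p_{a_1},\dots,p_{a_j}),\\
\theta_j&=\sum_{a_1,\dots,a_j}d\chi_{a_1}\wedge\dots\wedge d\chi_{a_j}\wedge J(p_{a_1},\dots,p_{a_j}).
\end{align*}
We differentiate $\beta_j$ using \eqref{dJ}. A term of \eqref{dJ} with $i\geq2$ does not depend on $a_i$, so it disappears because $\sum_ad\chi_a=0$. Since $\sum_a\chi_a=1$, the term $i=1$ gives $-\theta_{j-1}$. Thus $d\beta_j=\theta_j-\theta_{j-1}$. Setting
$$
T\alpha=\theta_k,\qquad P\alpha=-(\beta_1+\dots+\beta_k),
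$$
we obtain $\alpha=T\alpha+dP\alpha$. In particular, $T\alpha$ is closed.

A non-negative function has zero differential wherever it vanishes. So at a point $x$, only the indices with $\chi_a(x)>0$ contribute. The point $x$ and the corresponding $p_a$ are at mutual distances at most $c_0s$, for some $c_0=c_0(n)$. Theorem~\ref{pou} and Lemma~\ref{cone} give
$$
\n{\beta_j}_\infty\lesssim s^{-(j-1)}s^j\n\alpha_\infty,
$$
which is (1). Next,
$$
(T\alpha)_x=\sum_{a_1,\dots,a_k}\Bigl(\int_{[x,p_{a_1},\dots,p_{a_k}]}\alpha\Bigr)\,d\chi_{a_1}\wedge\dots\wedge d\chi_{a_k}.
$$
This gives (2), and with Lemma~\ref{cone} it shows that $T\alpha$ is bounded.

Finally, fix $o\in\cC$. Apply Stokes' formula to the simplex $[o,x,p_{a_1},\dots,p_{a_k}]$. It shows that replacing $x$ by $o$ in the integral above changes it by a sum of terms, each independent of one of the indices $a_i$. These terms again disappear in the sum. Thus $T\alpha$ is a locally finite combination of the fixed smooth forms $d\chi_{a_1}\wedge\dots\wedge d\chi_{a_k}$, with constant coefficients $\int_{[o,p_{a_1},\dots,p_{a_k}]}\alpha$. Each coefficient is continuous for $\n\cdot_\infty$, which proves (3).
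\end{proof}

\end{document}
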